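\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lomegaone}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\ch}{\ensuremath{\mathcal{CH}_{\omega_1,\omega}}}
\newcommand{\homch}{\ensuremath{\mathcal{HCH}_{\omega_1,\omega}}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Edge Colorings and Powers of Characterizable Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a stronger form of Souldatos's theorems on powers
of characterizable cardinals.

An infinite cardinal is characterizable if it is the largest size of a model
of some complete \lomegaone-sentence. Souldatos proved that $\kappa^\lambda$
is characterizable if $\kappa>2^\lambda$ is characterizable, $\lambda$ is
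characterizable by a dense linear ordering, and $\lambda$ is least with
$\kappa^\lambda>\kappa$.

We prove that $\kappa^\lambda$ is characterizable whenever $\kappa$ and
$\lambda$ are (theorem \ref{main}), and even homogeneously so (theorem
\ref{hom}). The sentence describes a complete graph with colored edges,
subject to one rule about triangles. Souldatos's theorem on
$\kappa^{\aleph_{\alpha+\beta}}$ follows (corollary \ref{second}), as does a
positive answer to his question whether the characterizable cardinals are
closed under powerset (corollary \ref{powerset}).
\end{abstract}

\maketitle

\section{Structure of the paper}

All languages are countable, and $\kappa,\lambda$ are infinite cardinals. Our
goal is the following

\begin{theorem}\label{main}
If $\kappa$ and $\lambda$ are characterizable, then so is $\kappa^\lambda$.
\end{theorem}

Section \ref{background} recalls the definitions and the earlier work.
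Section \ref{colorings} proves three lemmas about edge colorings, and section
\ref{powers} puts them together. This argument needs only Scott's isomorphism
theorem and the downward L\"owenheim--Skolem theorem. Section \ref{clusters}
derives the remaining theorems on powers from \cite{LO}.

\section{Characterizable cardinals}\label{background}

A satisfiable \lomegaone-sentence is \emph{complete} if its models agree on
all \lomegaone-sentences. By the two classical theorems just mentioned, this
holds exactly when the sentence has a unique countable model up to
isomorphism.

\begin{definition}
A complete sentence \emph{characterizes} $\kappa$ if it has a model of size
$\kappa$ and none of size $\kappa^+$. Its models are then all infinite and of
size at most $\kappa$. We call such a $\kappa$ \emph{characterizable} and
write $\kappa\in\ch$.

Suppose also that, for some unary predicate $P$, some model has $|P|=\kappa$
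and every permutation of $P$ in the countable model extends to an
automorphism. Then $\kappa$ is \emph{homogeneously characterizable}, written
$\kappa\in\homch$.
\end{definition}

For example, the Scott sentence of $(\omega,<)$ characterizes $\aleph_0$.
Building on work of Malitz \cite{Malitz}, Baumgartner \cite{Baumgartner}
showed that $\homch$ is closed under powerset, and Souldatos \cite{Notes}
showed that $\kappa^{\aleph_0}\in\homch$ for every $\kappa\in\ch$.

The closest results to theorem \ref{main} are in \cite{LO} and
\cite{Powerset}. Theorem 5.4 of \cite{LO} is the special case in which
$\kappa>2^\lambda$, $\lambda$ is characterizable by a dense linear ordering,
and $\lambda$ is least with $\kappa^\lambda>\kappa$. Its proof amalgamates
finite approximations to a lexicographic order and then fills gaps in the
resulting ordering. In \cite{Powerset} it is shown that
$2^{(\lambda^+)}\in\homch$ for $\lambda\in\ch$. The case of $2^\lambda$ is
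left open there, and we know of no later solution.

Several of our ingredients are borrowed. Coloring edges by elements of a given
model, and obtaining completeness from extension axioms, is the method of
Hjorth \cite{Hjorth}, also used in \cite{LO,Powerset}. In \cite{Powerset} the
size of a model is bounded by excluding monochromatic triangles and applying
the Erd\H{o}s--Rado theorem. The same bound appears in
\cite[Section 5.4]{BK}, for graphs with countably many colors and no
monochromatic triangle. What we add is the rule $(*)$ below and the direct
construction in lemma \ref{existence}. They make amalgamation lemmas, the
theory of dense orderings and the results on powers quoted above unnecessary.

The next theorem is also the starting point of \cite{LO}. We use it only in
section \ref{clusters}. It comes from the proof of
\cite[Theorem 5.1]{Hjorth}, and is stated in this form in
\cite[Theorem 3.3]{Notes} (Theorem 2.3 in the arXiv version).

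\begin{theorem}[Hjorth]\label{hjorth}
If $\aleph_\alpha\in\ch$ and $\beta<\omega_1$, then
$\aleph_{\alpha+\beta}\in\ch$.
\end{theorem}

\section{Edge colorings}\label{colorings}

The idea comes from the set of all functions from $M$ to $N$. Given two such
functions $x\ne y$, pick a point $m$ where they differ, and label the edge
$xy$ by $m$ and the pair $\{x(m),y(m)\}$. If the three edges of a triangle
receive the same $m$, they receive three different pairs. We keep this
property and nothing else. It does not require $m$ to be the \emph{first}
difference, as it is in \cite{LO,Powerset}. So $M$ need not be ordered, and we
are free to avoid finitely many unwanted values of $m$.

\begin{definition}
An \emph{$(M,N)$-coloring} of a set $V$ is a function
$c:[V]^2\to M\times N$. We write $uv$ for the edge $\{u,v\}$, and call the two
coordinates of $c(uv)$ its \emph{hue} and its \emph{shade}. The coloring is
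\emph{good} if
\begin{itemize}
\item[$(*)$] whenever the three edges of a triangle have the same hue, they
have three different shades.
\end{itemize}

A \emph{request} is a function $p:A\to M\times N$, where $A\subseteq V$ is
finite, possibly empty. A vertex $v\in V\setminus A$ \emph{realizes} $p$ if
$c(av)=p(a)$ for all $a\in A$. The request is \emph{admissible} if we obtain a
good coloring by adding to $c\restriction[A]^2$ one new vertex, joined to each
$a\in A$ in color $p(a)$. The coloring $c$ is \emph{rich} if it is good and
every admissible request is realized.
\end{definition}

\begin{lemma}\label{uniqueness}
If $c,c'$ are rich $(M,N)$-colorings of countable sets $V,V'$, then there is a
bijection from $V$ to $V'$ that preserves the color of every edge.
\end{lemma}

\begin{proof}
Let $f$ be a color-preserving bijection from a finite $A\subseteq V$ to a
subset of $V'$, and let $v\in V\setminus A$. The request
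$f(a)\mapsto c(av)$, $a\in A$, is admissible for $c'$, because $c$ is good on
$A\cup\{v\}$. If $v'$ realizes it, then $f\cup\{(v,v')\}$ preserves colors.
The same holds with $V$ and $V'$ exchanged, so we can go back and forth,
starting from the empty map.
\end{proof}

The upper bound is the ramification argument of Erd\H{o}s and Rado \cite{ER}.

\begin{lemma}\label{bound}
If $|M|\le\lambda$, $|N|\le\kappa$ and $c$ is a good $(M,N)$-coloring of $V$,
then $|V|\le\kappa^\lambda$.
\end{lemma}

\begin{proof}
Fix a well-ordering of $V$. Given $v\in V$, recursively let $w_\alpha$ be the
least vertex $w\notin\{w_\beta:\beta<\alpha\}$ such that
\[c(w_\beta w)=c(w_\beta v)\quad\text{for all }\beta<\alpha.\]
The vertex $v$ is a candidate until it is chosen, so $w_\delta=v$ for some
$\delta$, and there we stop. Put
$t_v=\langle c(w_\alpha v):\alpha<\delta\rangle$. The recursion can be rerun
from $t_v$ alone, so $t_v$ determines $w_\delta=v$.

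If $\beta<\alpha<\delta$, the edges $w_\beta w_\alpha$ and $w_\beta v$ have
the same hue and the same shade. By $(*)$, the third edge $w_\alpha v$ has a
different hue. Thus no hue occurs twice in $t_v$, and $\delta<\lambda^+$. So
$v\mapsto t_v$ is an injection of $V$ into $(M\times N)^{<\lambda^+}$, a set
of size at most $\lambda^+\cdot(\lambda\cdot\kappa)^\lambda=\kappa^\lambda$.
\end{proof}

\begin{lemma}\label{existence}
If $|M|=\lambda$ and $|N|=\kappa$, then there is a rich $(M,N)$-coloring of a
set of size $\kappa^\lambda$.
\end{lemma}

\begin{proof}
Let $V$ be the cardinal $\mu=\kappa^\lambda$. Fix the following.
\begin{itemize}
\item Functions $x_v:M\to N$, for $v<\mu$, any two of which differ at
infinitely many points. To get them, identify $M$ with $\lambda\times\omega$
and take the functions that depend only on the first coordinate.
\item An injection $e:[N]^2\to N$.
\item A list $\langle p_v:v<\mu\rangle$ of all requests, in which each request
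occurs $\mu$ times. This is possible because there are $\mu$ requests.
\end{itemize}
Let $H_v\subseteq M$ be the finite set of hues occurring in the range of
$p_v$.

By recursion on $v$ we color the edges $uv$ with $u<v$. Suppose all edges
between vertices below $v$ are colored. If $\dom(p_v)$ lies below $v$ and
$p_v$ is admissible, set $c(uv)=p_v(u)$ for each $u\in\dom(p_v)$, and call
these edges \emph{special}. For every remaining $u<v$, choose
\[m\in M\setminus(H_u\cup H_v)\quad\text{with}\quad x_u(m)\ne x_v(m),\]
set $c(uv)=\bigl(m,\,e(\{x_u(m),x_v(m)\})\bigr)$, and call $uv$
\emph{ordinary}.

Each admissible request equals $p_v$ for some $v$ above its domain, and this
$v$ realizes it. It remains to check $(*)$. Let $u<v<w$ be a triangle whose
edges all have hue $m$.

\emph{Case 1: $m\in H_w$.} Neither $uw$ nor $vw$ can be ordinary, so both are
special. The triangle then satisfies $(*)$, because $p_w$ is admissible.

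\emph{Case 2: $m\notin H_w$.} Neither $uw$ nor $vw$ can be special, so both
are ordinary. Since $vw$ is ordinary, $m\notin H_v$, and so $uv$ is ordinary
too. Hence $x_u(m),x_v(m),x_w(m)$ are pairwise distinct. They form three
different pairs, and these give three different shades.
\end{proof}

\section{Powers of the form $\kappa^\lambda$}\label{powers}

\begin{proof}[Proof of theorem \ref{main}]
Let $\phi_\lambda$ and $\phi_\kappa$ be complete sentences that characterize
$\lambda$ and $\kappa$. We may assume that their languages are relational and
disjoint. Add unary predicates $M,N,V$ and a $4$-ary predicate $C$. Let $\Phi$
be the conjunction of the following:
\begin{enumerate}
\item $M$, $N$ and $V$ partition the universe.
\item $M\models\phi_\lambda$ and $N\models\phi_\kappa$. The relations of
$\phi_\lambda$ hold only of tuples from $M$, and those of $\phi_\kappa$ only
of tuples from $N$.
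\item $C=\{(u,v,m,n):c(uv)=(m,n)\}$ for some $(M,N)$-coloring $c$ of $V$.
\item This coloring is rich.
\end{enumerate}
Clause (3) and the rule $(*)$ are first-order. For each $k<\omega$, so is the
statement that all admissible requests with a $k$-element domain are realized.
Thus $\Phi$ is an \lomegaone-sentence.

Apply lemma \ref{existence} to models $M\models\phi_\lambda$ and
$N\models\phi_\kappa$ of sizes $\lambda$ and $\kappa$. This gives a model of
$\Phi$ of size $\kappa^\lambda$, and hence also a countable model. In any
model of $\Phi$ we have $|M|\le\lambda$ and $|N|\le\kappa$, so by lemma
\ref{bound} no model is larger than $\kappa^\lambda$.

Finally, take two countable models of $\Phi$. Since $\phi_\lambda$ and
$\phi_\kappa$ are complete, we may assume after renaming elements that the two
models have the same structures $M$ and $N$. The bijection from lemma
\ref{uniqueness}, together with the identity on $M\cup N$, is then an
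isomorphism. So $\Phi$ is complete, and it characterizes $\kappa^\lambda$.
\end{proof}

Homogeneity is obtained by labeling the vertices, a device from \cite{Hjorth}.

\begin{theorem}\label{hom}
If $\kappa,\lambda\in\ch$, then $\kappa^\lambda\in\homch$.
\end{theorem}

\begin{proof}
Add to $\Phi$ a fourth part $P$, required to be infinite, and the graph of a
function $\pi:V\to P$. Strengthen (4) to say that for each $q\in P$, each
admissible request is realized by a vertex $v$ with $\pi(v)=q$. The empty
request shows that $\pi$ is onto, so models still have size at most
$\kappa^\lambda$.

For a model with $|P|=\mu=\kappa^\lambda$, change the list in lemma
\ref{existence} to a list $\langle(p_v,q_v):v<\mu\rangle$ of all pairs of a
request and an element of $P$, each occurring $\mu$ times. Color as before and
put $\pi(v)=q_v$.

Given two countable models and any bijection $g$ between their parts $P$, the
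stronger form of (4) lets us maintain $\pi'(f(v))=g(\pi(v))$ during the
back-and-forth of lemma \ref{uniqueness}. So $g$ extends to an isomorphism.
Hence the sentence is complete, and every permutation of $P$ in its countable
model extends to an automorphism.
\end{proof}

Since $2^\lambda=\aleph_0^\lambda$, this answers the main question of
\cite{Powerset}.

\begin{corollary}\label{powerset}
If $\lambda\in\ch$, then $2^\lambda\in\homch$.
\end{corollary}

\section{Powers of the form $\kappa^{\aleph_{\alpha+\beta}}$}\label{clusters}

A cardinal that is characterizable by a dense linear ordering belongs to $\ch$
by definition. So theorem \ref{main} contains the first main theorem of
\cite{LO}, its Theorem 5.4. The second one, its Theorem 5.5, is the following

\begin{corollary}\label{second}
If $\aleph_\alpha\in\ch$ and $\kappa^{\aleph_\alpha}\in\ch$, then
$\kappa^{\aleph_{\alpha+\beta}}\in\ch$ for every $\beta<\omega_1$.
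\end{corollary}

\begin{proof}
By theorem \ref{hjorth}, $\aleph_{\alpha+\beta}\in\ch$. Apply theorem
\ref{main} to
$(\kappa^{\aleph_\alpha})^{\aleph_{\alpha+\beta}}
=\kappa^{\aleph_{\alpha+\beta}}$.
\end{proof}

The last corollary contains Theorem 1.1, Corollary 5.6 and Theorem 5.7 of
\cite{LO}.

\begin{corollary}
Let $\kappa,\aleph_\alpha\in\ch$, and suppose that
$\kappa^{\aleph_\gamma}=\kappa$ for all $\gamma<\alpha$. Then
$\kappa^{\aleph_\beta}\in\ch$ for all $\beta<\alpha+\omega_1$. In particular,
taking $\alpha=0$, if $\kappa\in\ch$ then $\kappa^{\aleph_\beta}\in\ch$ for
every countable $\beta$.
\end{corollary}

\begin{proof}
If $\beta<\alpha$, the power equals $\kappa$. Otherwise $\aleph_\beta\in\ch$
by theorem \ref{hjorth}, and theorem \ref{main} applies.
\end{proof}

\end{document}
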